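\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Hitting Sets and Pseudorandom Generators for Polynomial Threshold Functions of High Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pr}{\textrm{Pr}}
\newcommand{\sgn}{\textrm{sgn}}
\newcommand{\vol}{\textrm{vol}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn}{Definition}

\begin{document}
\maketitle

\begin{abstract}
For every $c>0$ we construct an explicit set of $(2nd)^{O_c(n)}\epsilon^{-1-c}$ points in $\R^n$ that meets every set $\{p>0\}$ of Gaussian measure at least $\epsilon$, where $p$ is a polynomial of degree at most $d$. For $d\geq n^{1+\Omega(1)}$ this is optimal up to the constants in the exponents. The same method gives a pseudorandom generator for degree-$d$ polynomial threshold functions whose seed length is optimal up to a constant factor when $d\geq n^{1+\Omega(1)}$ and $\epsilon\geq 2^{-n}$, and up to a factor $O(\log n)$ whenever $d\geq n$. Both rest on a dimension count showing that a threshold function has few significant local frequencies, however singular its boundary.
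\end{abstract}

\section{Introduction}

A degree-$d$ \emph{polynomial threshold function} (PTF) is a function $f=\sgn(p)$, where $p$ is a real polynomial of degree at most $d$ in $n$ variables and $\sgn(0)=-1$. We would like to replace a standard $n$-dimensional Gaussian $X$ by a short explicit list of points that works for all such functions at once.

There are two usual ways to make this precise. A set $H\subset\R^n$ is an \emph{$\epsilon$-hitting set} if it contains a point at which $f=1$ whenever $\pr(f(X)=1)\geq\epsilon$. A random variable $Y$ computed from $s$ uniform bits is a \emph{pseudorandom generator} (PRG) with seed length $s$ and error $\epsilon$ if
$$
\left|\E[f(Y)]-\E[f(X)]\right|\leq\epsilon
$$
for every $f$. Let $N=\binom{n+d}{n}$. Random points give a hitting set of size $O(N\epsilon^{-1}\log(2/\epsilon))$ \cite{HW} and a generator of seed length $O(\log(N/\epsilon))$. For $d\geq 2$ both objects need $(N/\epsilon)^{\Omega(1)}$ points (Proposition \ref{lowerProp}). The problem is to reach these bounds explicitly.

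In this paper we treat the case of large degree. We obtain
\begin{itemize}
\item for every $c>0$, an explicit $\epsilon$-hitting set of size $(2nd)^{O_c(n)}\epsilon^{-1-c}$ (Theorem \ref{hitThm}), and
\item an explicit PRG of seed length $O(n\log(2nd)+\log(2n)\log(1/\epsilon))$ (Theorem \ref{prgThm}).
\end{itemize}
If $d\geq n^{1+\Omega(1)}$, then $(2nd)^{O(n)}=N^{O(1)}$. In that range the hitting set has size $N^{O_c(1)}\epsilon^{-1-c}$ for every $\epsilon$, and the generator has the optimal seed length $O(\log(N/\epsilon))$ for every $\epsilon\geq d^{-n/\log(2n)}$. For all $d\geq 2$, the seed length is within a factor $O(\log(2n))$ of optimal as soon as $d\geq n$ or $\epsilon\leq 2^{-n}$.

Both constructions also handle any function of the signs of several polynomials whose degrees sum to at most $d$. If the function depends on only $r$ unknown directions in $\R^n$, the size of the hitting set drops to $(2nd)^{O_c(r)}\epsilon^{-1-c}$.

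We do not settle the problem for all parameters. Our seed length is always at least $n$, so it gives nothing new when $d$ and $1/\epsilon$ are both much smaller than $n$. We prove nothing about the Boolean cube.

\subsection{Previous Work}

Earlier generators were designed for degrees that are small compared with the dimension. Several of them are listed below.

\begin{center}
\begin{tabular}{|l|c|l|}
\hline
Paper & Degree & Seed length \\
\hline
Kothari, Meka \cite{KoM} & $1$ & $O(\log n+\log(1/\epsilon)\log\log(1/\epsilon))$\\
Kane \cite{Deg2} & $2$ & $(\log(n/\epsilon))^{O(1)}$\\
Kane \cite{GPRG} & $d$ & $2^{O_c(d)}\epsilon^{-4-c}\log n$\\
Kane \cite{Subpoly} & $d$ & $O_{c,d}(\epsilon^{-c}\log n)$\\
O'Donnell, Servedio, Tan, Kane \cite{OSTK}; Kelley, Meka \cite{KM} & $d$ & $(d/\epsilon)^{O(1)}\log n$\\
\hline
\end{tabular}
\end{center}

Very recently Diakonikolas and Kane \cite{DK} showed that $\tilde O(d^2/\epsilon^2)$-wise independence suffices, which is nearly the best that limited independence can do. When $d\geq n$, none of these bounds improves on discretizing each coordinate separately. That construction uses $(2nd/\epsilon)^{O(n)}$ points, so the exponent of $1/\epsilon$ grows linearly with the dimension.

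For hitting sets, Rabani and Shpilka \cite{RS} gave explicit constructions of polynomial size for $d=1$. General deterministic algorithms for $\epsilon$-nets \cite{BCM} take time exponential in the VC dimension, which here is $N$. For fixed $n$ and $d$, a sparse grid in the sense of Smolyak \cite{Smolyak} already has size $\epsilon^{-1-o(1)}$, as we show in Lemma \ref{sparseLem}. That argument eliminates quantifiers, and its dependence on $n$ is at least doubly exponential. The content of Theorem \ref{hitThm} is that one can keep a nearly linear dependence on $1/\epsilon$ while being polynomial in $N$.

We borrow several ideas. As in \cite{Subpoly}, we add a discrete random point to a continuous one, show that the sum behaves correctly, and then replace the continuous part. Reducing the dimension in stages follows \cite{KMN,KoM}. The dimension count in Section \ref{PacketSec} is the one Bernstein \cite{Bernstein} used to show that powers of a polynomial generate holonomic modules. It is familiar in complexity theory as the method of shifted partial derivatives \cite{Kayal}.

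\subsection{Outline of Paper}

Section \ref{BackgroundSec} fixes notation and collects standard tools. We work on the unit cube throughout, and pass to the Gaussian only in the two final theorems.

The main step replaces a uniform point of the $m$-dimensional cube by a random grid point plus a uniform point of a parallelepiped of smaller dimension. The grid removes all low frequencies. The parallelepiped removes a high frequency unless that frequency is nearly orthogonal to most of its edges. The trouble is that a curved boundary produces high frequencies in every direction.

We therefore localize. Cut the cube into $M^m$ small cubes, and each dyadic shell of frequencies into about $M^m$ boxes. In Section \ref{PacketSec} we show that, of the roughly $M^{2m}$ pairs consisting of a small cube and a box, only about $M^{m+1}$ matter at all. So a typical small cube sees few directions. In Section \ref{RestrictSec} we deduce that a parallelepiped chosen with $O(m\log M)$ random bits gives the right answer on almost all of the small cubes.

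In Section \ref{HitSec} we build the hitting set. If a set is spread over many small cubes, the few bad ones do no harm and we can lower the dimension. If not, we pass to a single small cube, and the gain in density nearly pays for guessing which one. In Section \ref{PRGSec} we build the generator, by taking $M$ so large that the bad cubes can always be ignored.

\section{Background}\label{BackgroundSec}

\subsection{Notation}

Constants hidden by $O_a(\cdot)$ may depend on $a$, and all others are absolute. We take $0<\epsilon\leq 1/2$, write $\log$ for the logarithm to base $2$, and put $e(t)=e^{2\pi i t}$. Let $\|\cdot\|$ be the maximum norm on vectors, $Q^m=(0,1)^m$, and $\{x\}\in[0,1)^m$ the reduction of $x\in\R^m$ modulo $1$. We regard functions on $[0,1)^m$ as functions on the torus, with Fourier coefficients $\hat G(\xi)=\int G(x)e(-\xi\cdot x)dx$ for $\xi\in\Z^m$. Since $t\leq e^t$, for $a,c>0$ we have
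\begin{equation}\label{logEqn}
(\log(2/\epsilon))^a\leq (2a/c)^a(2/\epsilon)^c.
\end{equation}

A generator is \emph{explicit} if its output is computed from the seed in time polynomial in $n$, $\log d$ and $\log(1/\epsilon)$. A set is \emph{explicit} if it can be listed in time equal to the stated bound on its size times such a polynomial.

\begin{defn}
A measurable function $f:\R^n\to[-1,1]$ is a \emph{degree-$d$ test} if it is locally constant on $\{P\neq 0\}$ for some nonzero polynomial $P$ of degree at most $d$.
\end{defn}

Every degree-$d$ PTF is such a test. So is any $[-1,1]$-valued function of the signs of polynomials whose degrees sum to at most $d$. For our inductions the following variant is more convenient.

\begin{defn}
The class $\F(m,D)$ consists of the functions $f:\R^m\to[-1,1]$ that vanish outside $Q^m$ and have the following property. For some polynomial $P$ of degree at most $D$, possibly zero, $f$ vanishes on $\{P=0\}$ and is locally constant on $Q^m\cap\{P\neq 0\}$. A set belongs to $\F(m,D)$ if its indicator function does.
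\end{defn}

\begin{lem}\label{closureLem}
Let $f\in\F(m,D)$ and let $\phi:\R^{m'}\to\R^m$ be affine. Then $\one_{Q^{m'}}\cdot(f\circ\phi)$ lies in $\F(m',D+2m)$. If $\phi(Q^{m'})\subseteq Q^m$, it lies in $\F(m',D)$.
\end{lem}
\begin{proof}
Let $P^*=P\prod_i x_i(1-x_i)$. Then $f$ vanishes on $\{P^*=0\}$ and is locally constant on all of $\{P^*\neq 0\}$. Use $P^*\circ\phi$ for the first claim and $P\circ\phi$ for the second.
\end{proof}

\subsection{Real Polynomials}

The first bound below is the Remez-type inequality of Brudnyi and Ganzburg \cite{BG}. The second is Markov's inequality on lines parallel to the axes.

\begin{lem}\label{remezLem}
Let $P$ have degree at most $D$, where $D\geq 1$, and suppose that $\max_{[0,1]^m}|P|=1$. Then
$$
\vol\{x\in[0,1]^m:|P(x)|\leq t\}\leq 4mt^{1/D}
$$
for all $t>0$, and $|\partial_iP|\leq 2D^2$ on $[0,1]^m$.
\end{lem}

Say that a set has \emph{complexity} at most $\Delta$ if it is a Boolean combination of sign conditions on at most $\Delta$ polynomials of degree at most $\Delta$. The next lemma is a standard consequence of cylindrical algebraic decomposition; see \cite[Chapters 5 and 11]{BPR}. We use it only in bounded dimension.

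\begin{lem}\label{cadLem}
Let $S\subseteq\R^m$ have complexity at most $\Delta$, where $\Delta\geq 2$. Then $S$ meets every line in at most $\Delta^{O(1)}$ intervals. The projection of $S$ to $\R^{m-1}$, and every union of connected components of $S$, has complexity $\Delta^{O_m(1)}$.
\end{lem}

\subsection{Expander Walks}

\begin{lem}\label{walkLem}
Let $M\geq 4$ be a power of $4$, let $m'\leq m$, and let $V=\{0,1/M,\ldots,(M-1)/M\}^m$. From $O(m\log M)$ random bits one can compute in polynomial time a sequence $a_1,\ldots,a_{m'}\in V$ with the following property. For every $B\subseteq V$ of density at most $\beta$ and any $t$ distinct indices $j$, the probability that all the corresponding $a_j$ lie in $B$ is at most $(\beta+1/M)^t$.
\end{lem}
\begin{proof}
As $|V|$ is a square, $V$ carries the $8$-regular Margulis--Gabber--Galil expander; see \cite{HLW}. A power of this graph of order $O(\log M)$ has a transition matrix $W$ that is within $1/M$, in operator norm, of the averaging operator. Let the $a_j$ be a walk with this transition matrix from a uniform start. If $\Pi$ is multiplication by $\one_B$, then $\Pi W^s\Pi$ has norm at most $\beta+1/M$ for every $s\geq 1$. So the probability in question is at most $\beta(\beta+1/M)^{t-1}$.
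\end{proof}

\subsection{Windows}

Let $M$ be a power of $4$. For $u\in(\Z/M)^m$, represented in $\{0,\ldots,M-1\}^m$, let $C_u=(u+Q^m)/M$. Let $C_u^+$ be the set of points of $\R^m$ within distance $1/M$ of $C_u+\Z^m$ in the maximum norm. We need a smooth partition of unity adapted to these cubes, and polynomials that tell its members apart.

\begin{lem}\label{windowLem}
Let $\Lambda$ be an integer with $20m\log M\leq\Lambda\leq M$, and let $\delta=2^{-\Lambda}$. There are trigonometric polynomials $\chi_u$ of degree at most $\Lambda M$ in each variable, and real algebraic polynomials $r_u$ of degree at most $40\Lambda M$ in each variable, with the following properties.
\begin{enumerate}
\item[(a)] Each $\chi_u$ is the convolution of $\one_{C_u}$ with a probability density on the torus that does not depend on $u$. In particular $0\leq\chi_u\leq 1$, $\sum_u\chi_u=1$ and $\int\chi_u=M^{-m}$.
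\item[(b)] We have $\chi_u\leq\delta$ outside $C_u^+$.
\item[(c)] We have $|r_u|\leq 2$ on $[-1,1]^m$. If $u\equiv u'\pmod 8$, then $|r_u-\one_{u=u'}|\leq 4m\delta$ on $[-1,1]^m\cap C_{u'}^+$.
\end{enumerate}
\end{lem}
\begin{proof}
The hypothesis forces $8$ to divide $M$. We first work in one variable. Put $T=\Lambda M$ and
$$
K(t)=\kappa\left(\frac{\sin(\pi Mt)}{M\sin(\pi t)}\right)^{2\Lambda},
$$
with $\kappa$ chosen so that $\int_0^1K=1$. This is a non-negative trigonometric polynomial of degree at most $T$. Its Fourier coefficients are bounded by $1$, so $\kappa=K(0)\leq 2T+1\leq 2^\Lambda$. For $1/M\leq|t|\leq 1/2$ the fraction above has absolute value at most $1/2$, so $K(t)\leq\delta$. Define
$$
\chi_u(t)=\int_{u/M}^{(u+1)/M}K(t-s)ds,\qquad \rho_u(t)=\int_{(u-2)/M}^{(u+3)/M}K(t-s)ds.
$$
Then (a) and (b) hold. Also $0\leq\rho_u\leq 1$, and $|\rho_u-\one_{u=u'}|\leq\delta$ on $C_{u'}^+$ whenever $u\equiv u'\pmod 8$.

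Let $r_u$ be the Taylor polynomial of $\rho_u$ at $0$ with terms of degree less than $k=40T$. By Bernstein's inequality for trigonometric polynomials, on $[-1,1]$ we have
$$
|\rho_u-r_u|\leq(2\pi T)^k/k!\leq(2\pi eT/k)^k\leq 2^{-k}\leq\delta.
$$
In $m$ variables take products over the coordinates. The stated bounds follow from $(1+2\delta)^m\leq 1+4m\delta\leq 2$.
\end{proof}

\section{Counting Wave Packets}\label{PacketSec}

Keep $M$, $\Lambda$, $\delta$ and the functions of Lemma \ref{windowLem}. Given $\omega\geq\Lambda M^2$, we cut the shell $\{\xi\in\Z^m:\omega\leq\|\xi\|<2\omega\}$ into \emph{boxes}
$$
B_b=\left\{\xi\textrm{ in the shell}:\frac{b_i}{M}\leq\frac{\xi_i}{4\omega}<\frac{b_i+1}{M}\textrm{ for all }i\right\},\qquad b\in\{-M/2,\ldots,M/2-1\}^m.
$$
When $b$ is used as an index in Lemma \ref{windowLem}, it is read modulo $M$.

\begin{defn}
Let $h$ be a bounded function on the torus. A pair $(u,b)$ is \emph{heavy} for $h$ in this shell if $|\widehat{\chi_uh}(\xi)|\geq 2^{-\Lambda/2}$ for some $\xi\in B_b$.
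\end{defn}

The threshold here is exponentially small in $\Lambda$, while the following bound depends on $\Lambda$ only through $\Lambda^{m+1}$. It does not depend on $\omega$ or on $\psi$.

\begin{prop}\label{packetProp}
Let $P$ be a polynomial of degree at most $D$, where $D\geq 1$, that vanishes on the boundary of $Q^m$. Let $f:\R^m\to[-1,1]$ vanish outside $Q^m$ and be locally constant on $\{P\neq 0\}$. Let $\psi:\R\to[0,1]$ be smooth and vanish near $0$, and put $h=f\cdot\psi(P)$. Then in each shell at most
$$
(5120\,mD\Lambda M)^{m+1}
$$
pairs are heavy for $h$.
\end{prop}

To see why one should expect a bound of this kind, suppose that $\{P=0\}$ is a smooth hypersurface. It meets about $M^{m-1}$ of the small cubes, and in each of them the high frequencies lie along the normal line, which meets about $M$ boxes. Near a singular stratum there are more directions, but fewer cubes. It would be hard to make this quantitative by stratifying. Instead we attach to each heavy pair a differential operator with polynomial coefficients that isolates it. These operators send $h$ to linearly independent functions, all of which lie in a space of small dimension.

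\begin{proof}
The function $h$ is smooth, and its support is a compact subset of $Q^m$. Sort the heavy pairs into $8^{2m}$ classes according to the residues of $u$ and $b$ modulo $8$, and fix one class. For $\alpha=(u,b)$ in the class let
$$
F_\alpha=r_b\left(\frac{\partial_1}{8\pi i\omega},\ldots,\frac{\partial_m}{8\pi i\omega}\right)(r_uh),
\qquad\textrm{so that}\qquad
\widehat{F_\alpha}(\xi)=r_b\left(\frac{\xi}{4\omega}\right)\widehat{r_uh}(\xi).
$$

We first bound the dimension of the span of the $F_\alpha$. Put $k=40\Lambda M$, so that $r_u$ and $r_b$ have total degree at most $mk$. As $f$ is locally constant off $\{P=0\}$ and $\psi$ vanishes near $0$, each $f\psi^{(j)}(P)$ is smooth, and
$$
\partial_i\left(f\psi^{(j)}(P)\right)=(\partial_iP)\,f\psi^{(j+1)}(P).
$$
Hence every $F_\alpha$ is a complex linear combination of the functions $x^\gamma f\psi^{(j)}(P)$ with $j\leq mk$ and $\sum_i\gamma_i\leq mk+mk(D-1)=mkD$. There are at most $(mk+1)(mkD+1)^m\leq(2mkD)^{m+1}$ of these.

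Next we show that the $F_\alpha$ are linearly independent. For each $\beta=(u',b')$ in the class, choose $\xi_\beta\in B_{b'}$ witnessing that $\beta$ is heavy, and define
$$
L_\beta(G)=\widehat{\chi_{u'}G}(\xi_\beta)=\sum_{\|\zeta\|\leq\Lambda M}\widehat{\chi_{u'}}(\zeta)\,\hat G(\xi_\beta-\zeta).
$$
Since $\Lambda M\leq\omega/M$, every point $(\xi_\beta-\zeta)/(4\omega)$ arising here lies in $[-1,1]^m\cap C_{b'}^+$. We also have $|\widehat{\chi_{u'}}|\leq 1$ and $|\widehat{r_uh}|\leq 2$. So Lemma \ref{windowLem}(c) gives
$$
\left|L_\beta(F_\alpha)-\one_{b=b'}L_\beta(r_uh)\right|\leq(2\Lambda M+1)^m\cdot 8m\delta.
$$
By parts (b) and (c) of the same lemma, $|(r_u-\one_{u=u'})\chi_{u'}|\leq 4m\delta$ on the whole cube. Thus
$$
\left|L_\beta(r_uh)-\one_{u=u'}L_\beta(h)\right|\leq 4m\delta.
$$
It follows that the matrix $(L_\beta(F_\alpha))$ is the diagonal matrix with entries $L_\beta(h)$, plus a matrix with entries of size at most $12m(3M^2)^m\delta$. There are at most $M^{2m}$ columns. Each row of the second matrix therefore has absolute sum less than
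$$
M^{10m}\delta\leq 2^{-\Lambda/2}\leq\min_\beta|L_\beta(h)|.
$$
So the matrix is invertible, and the $F_\alpha$ are independent.

Each class thus has at most $(80mD\Lambda M)^{m+1}$ members. Summing over the $64^m$ classes gives the result.
\end{proof}

\section{Restriction to a Parallelepiped}\label{RestrictSec}

We now define the random point that will stand in for a uniform point of the cube. Let $m'\leq m$ and $\ell$ be positive integers, let $M$ be a power of $4$, and put $q=M^6$. Choose independently
\begin{itemize}
\item an $m\times m'$ matrix $A$ whose columns $a_1,\ldots,a_{m'}$ are given by Lemma \ref{walkLem},
\item a uniform point $w$ of the grid $\{0,1/q,\ldots,(q-1)/q\}^m$, and
\item a point $z\in Q^{m'}$ whose coordinates are independent, each being the average of $\ell$ independent uniform points of $(0,1)$.
\end{itemize}
Let
$$
Z=\{w+Az/m\}.
$$
The pair $(A,w)$ costs $O(m\log M)$ random bits. Since $w+Az/m\in[0,2)^m$, any $f$ that vanishes outside $Q^m$ satisfies
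\begin{equation}\label{wrapEqn}
f(Z)=\sum_{v\in\{0,1\}^m}f(w-v+Az/m).
\end{equation}
For fixed $A$, the expectation $\E_{w,z}[e(\xi\cdot Z)]$ vanishes unless $\xi\in q\Z^m$, and in all cases
\begin{equation}\label{decayEqn}
\left|\E_{w,z}[e(\xi\cdot Z)]\right|\leq\prod_{j=1}^{m'}\min\left(1,\frac{\ell m}{|a_j\cdot\xi|}\right)^\ell.
\end{equation}

\begin{prop}\label{restrictProp}
There is an absolute constant $C$ for which the following holds. Let $D\geq 1$, let $g\leq m'$ be an integer with $2\ell g\geq m$, and suppose that $M\geq(2mD\ell)^C$. Then $\Lambda$ can be chosen in Lemma \ref{windowLem} so that for every $f\in\F(m,D)$ there are sets $U_A\subseteq(\Z/M)^m$ with
$$
\E_A|U_A|\leq(2mD\ell\log M)^{Cm}M^{m-m'+g}
$$
and such that, for every $A$ and every $u\notin U_A$,
$$
\left|\E_{w,z}[(\chi_uf)(Z)]-\int\chi_uf\right|\leq M^{-m-\ell g}.
$$
\end{prop}

\begin{proof}
Put $\tau=M^{-m-\ell g}/10$ and $\Lambda=C_1m^3D\ell\log M$, where $C_1$ is a large absolute integer. We choose $C$ after $C_1$. In particular we may assume that $\Lambda\leq M$ and $4\ell\leq M$.

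We begin by smoothing $f$. We may assume that its polynomial is nonzero, as otherwise $f=0$. Multiply that polynomial by $\prod_ix_i(1-x_i)$ and scale it. This gives a polynomial $P$ of degree at most $D^*=3mD$ that vanishes on the boundary of $Q^m$ and has $\max_{[0,1]^m}|P|=1$. Let $\lambda=(\tau/4m)^{D^*}/2$. Take a smooth $\psi:\R\to[0,1]$ that is $0$ on $[-\lambda,\lambda]$ and $1$ outside $[-2\lambda,2\lambda]$, with $|\psi'|\leq 2/\lambda$. Let
$$
h_0=\one_{Q^m}\psi(P),\qquad h_1=f\psi(P).
$$
Proposition \ref{packetProp} applies to both functions. On the torus we have $|f-h_1|\leq 1-h_0$, and Lemma \ref{remezLem} gives $\int(1-h_0)\leq\tau$.

Next we discard the very high frequencies. Let $G=\chi_uh$ with $h\in\{h_0,h_1\}$. By Bernstein's inequality and Lemma \ref{remezLem},
$$
|\partial_iG|\leq 2\pi M^2+4(D^*)^2/\lambda.
$$
Convolution with the product Fej\'er kernel of order $\Omega$ changes $G$ pointwise by $O(m\Omega^{-1/2})$ times this bound. The change is at most $\tau$ for some $\Omega=2^Jq$ with $\log\Omega=O(m^2D\ell\log M)$, where the implied constant does not depend on $C_1$. The convolution multiplies $\hat G(\xi)$ by a number in $[0,1]$, which is $1$ for $\xi=0$ and $0$ for $\|\xi\|\geq\Omega$. Therefore
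\begin{equation}\label{fejerEqn}
\left|\E_{w,z}[G(Z)]-\int G\right|\leq\tau+\sum_{\substack{\xi\in q\Z^m\\ 0<\|\xi\|<\Omega}}|\hat G(\xi)|\,\left|\E_{w,z}[e(\xi\cdot Z)]\right|.
\end{equation}
These frequencies are covered by the $J$ shells with $\omega=q,2q,\ldots,\Omega/2$, and $q\geq\Lambda M^2$. Our choices of $C_1$ and $C$ ensure that $(2\Omega)^m2^{-\Lambda/2}\leq\tau$ and $J\leq M/10$.

We now define $U_A$. In each nonempty box of each shell fix a point $\zeta$. Call a vector $a\in V$ \emph{good} for the box if $|a\cdot\zeta|>8m\omega/M$. Any $\xi$ in the box has $\|\xi-\zeta\|\leq 4\omega/M$, so a good vector satisfies $|a\cdot\xi|\geq m\omega/M$. Some coordinate of $\zeta$ has size at least $\omega$. Varying the corresponding coordinate of $a$ moves $a\cdot\zeta$ in steps of at least $\omega/M$. Hence at most a fraction $(16m+1)/M$ of $V$ fails to be good.

Call the box \emph{bad} if fewer than $g$ columns of $A$ are good for it. Then at least $m'-g+1$ columns are not good. By Lemma \ref{walkLem} and a union bound over sets of columns, this has probability at most
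$$
2^m\left(\frac{16m+2}{M}\right)^{m'-g+1}\leq(36m)^mM^{-(m'-g+1)}.
$$
Let $U_A$ consist of those $u$ for which, in some shell, there is a bad box $B_b$ with $(u,b)$ heavy for $h_0$ or for $h_1$. Being heavy does not depend on $A$. So by Proposition \ref{packetProp},
$$
\E_A|U_A|\leq 2J\,(5120\,mD^*\Lambda M)^{m+1}(36m)^mM^{-(m'-g+1)},
$$
which is at most the bound claimed if $C$ is large.

Finally, fix $A$ and $u\notin U_A$. In a bad box we have $|\hat G(\xi)|<2^{-\Lambda/2}$, so the bad boxes contribute at most $\tau$ in total to the sum in (\ref{fejerEqn}). In any other box, (\ref{decayEqn}) bounds the second factor by $(\ell M/\omega)^{\ell g}$. A shell contains at most $(4\omega/q)^m$ points of $q\Z^m$, and $\sum_\xi|\hat G(\xi)|^2\leq 1$. Using Cauchy--Schwarz and $m\leq 2\ell g$, the remaining boxes of one shell contribute at most
$$
\left(\frac{4\omega}{q}\right)^{m/2}\left(\frac{\ell M}{\omega}\right)^{\ell g}\leq\left(\frac{4\ell M}{q}\right)^{\ell g}\leq M^{-4\ell g}\leq M^{-m-\ell g-1}.
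$$
Over the $J$ shells this adds up to at most $\tau$. So the left side of (\ref{fejerEqn}) is at most $3\tau$, for both choices of $h$.

Since $\chi_u$ has degree less than $q$ in each variable,
\begin{equation}\label{massEqn}
\E_{w,z}[\chi_u(Z)]=\int\chi_u=M^{-m}
\end{equation}
for every $u$ and $A$. Together with the bound for $h_0$, this gives $\E_{w,z}[(\chi_u(1-h_0))(Z)]\leq 4\tau$. Thus replacing $f$ by $h_1$ changes the expectation in the statement by at most $4\tau$ and the integral by at most $\tau$. The total error is at most $8\tau$.
\end{proof}

Summing over the windows gives the two forms that we will use.

\begin{cor}\label{restrictCor}
In the setting of Proposition \ref{restrictProp}, let $\Gamma=\E_A|U_A|$, and take expectations over $A$, $w$ and $z$.
\begin{enumerate}
\item[(a)] We have $\left|\E[f(Z)]-\int f\right|\leq M^{-\ell g}+2M^{-m}\Gamma$.
\item[(b)] If $f\geq 0$ and $\int_{C_u}f\leq\beta$ for every $u$, then $\E[f(Z)]\geq\int f-M^{-\ell g}-2^m\beta\Gamma$.
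\end{enumerate}
\end{cor}
\begin{proof}
Write $f=\sum_u\chi_uf$. The terms with $u\notin U_A$ contribute an error of at most $M^{-\ell g}$ in all. By (\ref{massEqn}), every other term contributes at most $2M^{-m}$, which proves (a).

For (b), drop the terms with $u\in U_A$ from the expectation. By Lemma \ref{windowLem}(a), $\int\chi_uf$ is an average of integrals of $f$ over translates of $C_u$ in the torus. Up to a null set, each translate is covered by $2^m$ of the small cubes. So $\int\chi_uf\leq 2^m\beta$.
\end{proof}

\section{The Hitting Set}\label{HitSec}

We start with the case of bounded dimension, which will end our recursion.

\begin{lem}\label{sparseLem}
Fix $m$. For $D\geq 1$ and $0<\mu\leq 1$ there is an explicit set of $\mu^{-1}(2D\log(2/\mu))^{O_m(1)}$ points that meets every set in $\F(m,D)$ of volume at least $\mu$.
\end{lem}
\begin{proof}
A set in $\F(m,D)$ is a union of connected components of $Q^m\cap\{P\neq 0\}$. By Lemma \ref{cadLem} it has complexity $(2D)^{O_m(1)}$. We claim that any $S\subseteq Q^m$ of complexity at most $\Delta$, where $\Delta\geq 2$, and volume at least $\mu$ contains a point $(i_1/2^{j_1},\ldots,i_m/2^{j_m})$, with integers $i_t$ and $j_t\geq 1$, such that
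$$
2^{j_1+\cdots+j_m}\leq\mu^{-1}(\Delta\log(2/\mu))^{O_m(1)}.
$$
The set of all such points in $Q^m$ then has the required size.

We use induction on $m$, the case $m=0$ being trivial. Each fiber of $S$ over a point $x'\in Q^{m-1}$ consists of at most $s=\Delta^{O(1)}$ intervals. For $j\geq 1$, let $S_j$ be the set of $x'$ whose fiber contains a closed interval of length $2^{-j}$. It is defined from $S$ with two quantifiers, so it has complexity $\Delta^{O_m(1)}$.

Let $j_0=\lceil\log(2s/\mu)\rceil$. If $j\leq j_0$ is least with $x'\in S_j$, the fiber has length at most $2s2^{-j}$. If there is no such $j$, it has length at most $\mu/2$. Hence
$$
\mu/2\leq\sum_{j=1}^{j_0}2s2^{-j}\vol(S_j),
$$
and so $\vol(S_j)\geq 2^j\mu/(4sj_0)$ for some $j\leq j_0$. Apply the inductive hypothesis to $S_j$. The fiber over the resulting point contains a multiple of $2^{-j}$, and the claim follows.
\end{proof}

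\begin{prop}\label{cubeHitProp}
For $n,d\geq 1$ and $c>0$, there is an explicit set of $(2nd)^{O_c(n)}\epsilon^{-1-c}$ points that meets every set in $\F(n,d)$ of volume at least $\epsilon$.
\end{prop}
\begin{proof}
It suffices to obtain the exponent $1+6c$ for rational $c\leq 1/10$. Let $m_1=n$. As long as $m_i\geq 2/c$, let $m_{i+1}=\lceil(1-c)m_i\rceil$, which is at most $(1-c/2)m_i$. Let $m_s$ be the last term. Then $\sum_im_i\leq 2n/c$. Put
$$
D=\lceil d+4n/c\rceil,\qquad \ell=\lceil 2n/c+\log(4/\epsilon)\rceil,
$$
and let $M$ be the least power of $4$ above $(2nD\ell)^{C_2}$, with $C_2$ large in terms of $c$. Also put
$$
d_i=d+2(m_1+\cdots+m_{i-1})\leq D,\qquad \mu_i=\epsilon(4\ell)^{-(m_1+\cdots+m_{i-1})}.
$$
Since $M\geq 4\ell$, the choice of $\ell$ gives $\mu_i\geq 4M^{-\ell}$.

For $\mu_i\leq\mu\leq 1$ we will construct a set $H_i(\mu)$ that meets every set in $\F(m_i,d_i)$ of volume at least $\mu$. For $i=s$ we use Lemma \ref{sparseLem}. Let $i<s$, write $m=m_i$ and $m'=m_{i+1}$, and consider the construction of Section \ref{RestrictSec} with $g=1$. We have $m-m'+1\leq 3cm/2$. For $C_2$ large, Proposition \ref{restrictProp} therefore gives $\Gamma\leq M^{2cm}$, and we also have $M^c\geq 8$.

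Let $S\in\F(m,d_i)$ have volume at least $\mu$. There are two cases.

Suppose first that $\vol(S\cap C_u)\geq\mu M^{-3cm}$ for some $u$. The preimage of $S$ in $Q^m$ under $x\mapsto(u+x)/M$ then has volume at least
$$
\mu'=\mu M^{(1-3c)m}.
$$
By Lemma \ref{closureLem} it lies in $\F(m,d_i)$.

Otherwise Corollary \ref{restrictCor}(b) shows that
$$
\pr(Z\in S)\geq\mu-M^{-\ell}-2^m\mu M^{-cm}\geq\mu/2.
$$
By (\ref{wrapEqn}), there are $A$, $w$ and $v$ with $\pr_z(w-v+Az/m\in S)\geq 2^{-m-1}\mu$. The density of $z$ is at most $\ell^m$. So the preimage of $S$ in $Q^{m'}$ under $z\mapsto w-v+Az/m$ has volume at least
$$
\mu''=\mu(4\ell)^{-m}\geq\mu_{i+1}.
$$
By Lemma \ref{closureLem} it lies in $\F(m',d_{i+1})$.

We may therefore take
$$
H_i(\mu)=\bigcup_u\frac{u+H_i(\mu')}{M}\ \cup\ \bigcup_{A,w,v}\left(w-v+\frac{A\,H_{i+1}(\mu'')}{m}\right),
$$
omitting the first union if $\mu'>1$. Since $\mu'\geq 2\mu$, this recursion terminates.

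We claim that $|H_i(\mu)|\leq K^{m_i}\mu^{-1-5c}$ for a suitable $K=M^{O_c(1)}$. For $i=s$ this follows from Lemma \ref{sparseLem}, as $m_s<2/c$. For $i<s$ we use induction along the recursion. Since $(1-3c)(1+5c)\geq 1+c/2$, the first union has size at most the claimed bound times
$$
M^{m-(1-3c)(1+5c)m}\leq M^{-cm/2}\leq 1/2.
$$
There are $M^{O(m)}$ triples $(A,w,v)$. So the second union has size at most the claimed bound times
$$
M^{O(m)}(4\ell)^{2m}K^{-cm/2},
$$
and this is at most $1/2$ if $K$ is a large enough power of $M$.

Thus $|H_1(\epsilon)|\leq(2nD\ell)^{O_c(n)}\epsilon^{-1-5c}$. By (\ref{logEqn}) this is at most $(2nd)^{O_c(n)}\epsilon^{-1-6c}$. The recursion has polynomial depth, and the same estimate bounds its number of leaves, so the set is explicit.
\end{proof}

We now pass to the Gaussian. Say that a degree-$d$ test $f$ on $\R^n$ \emph{depends on $r$ directions} if $f(x)=f_0(Wx)$, where $W$ is an $r\times n$ matrix with orthonormal rows and $f_0$ is a degree-$d$ test on $\R^r$. Every degree-$d$ test depends on $n$ directions.

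\begin{thm}\label{hitThm}
Let $n\geq r\geq 1$, $d\geq 1$ and $c>0$. There is an explicit set $H\subset\R^n$ of size
$$
(2nd)^{O_c(r)}\epsilon^{-1-c}
$$
with the following property. If $f$ is a degree-$d$ test that depends on $r$ directions and $\pr(f(X)=1)\geq\epsilon$, then $f(x)=1$ for some $x\in H$. In particular, there is an explicit $\epsilon$-hitting set of size $(2nd)^{O_c(n)}\epsilon^{-1-c}$ for all degree-$d$ polynomial threshold functions in $n$ variables.
\end{thm}
\begin{proof}
We may assume that $c\leq 1$. Write $f(x)=f_0(Wx)$, and let $P$ be the polynomial of $f_0$. Put $R=\lceil\sqrt{2\ln(4r/\epsilon)}\rceil$ and
$$
S=\{y\in(-R,R)^r:f_0(y)=1,\ P(y)\neq 0\}.
$$
The vector $WX$ is a standard Gaussian in $\R^r$. It lies outside $(-R,R)^r$ with probability at most $\epsilon/2$, and its density is at most $1$. So $\vol(S)\geq\epsilon/2$.

Choose a set $I$ of $r$ columns of $W$ that maximizes $|\det W_I|$. By Cramer's rule, the entries of $W_I^{-1}W$ are bounded by $1$. Hence $W_I^{-1}=(W_I^{-1}W)W^T$ has Euclidean operator norm at most $\sqrt{rn}$, and $W_I^{-1}S$ lies in the cube $(-nrR,nrR)^r$. Since $|\det W_I|\leq 1$, the set $W_I^{-1}S$ has volume at least $\epsilon/2$. After rescaling this cube to $Q^r$, we obtain a set in $\F(r,d)$ of volume at least
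$$
\epsilon'=\frac{\epsilon}{2(2nrR)^r}.
$$

Take the set of Proposition \ref{cubeHitProp} with parameters $r$, $d$, $\epsilon'$ and $c/2$, and scale it back. For each of the at most $n^r$ choices of $I$, place a copy on the coordinates in $I$, with zeros elsewhere. Let $H$ be the union of these copies. Some $x\in H$ has $Wx\in S$, and so $f(x)=1$. Finally, $|H|\leq(2nd)^{O_c(r)}R^{2r}\epsilon^{-1-c/2}$, and (\ref{logEqn}) gives $R^{2r}\leq(2r)^{O_c(r)}\epsilon^{-c/2}$.
\end{proof}

For comparison we record the standard lower bound.

\begin{prop}\label{lowerProp}
Let $d\geq 2$ and $N=\binom{n+d}{n}$. Any $\epsilon$-hitting set $H$ for degree-$d$ polynomial threshold functions satisfies
$$
|H|\geq\binom{n+\lfloor d/2\rfloor}{n}\geq N^{1/3}\qquad\textrm{and}\qquad|H|\geq\epsilon^{-1}-1.
$$
The same bounds hold for the support of any generator with error $\epsilon$.
\end{prop}
\begin{proof}
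If the first inequality fails, some nonzero polynomial $p$ of degree at most $\lfloor d/2\rfloor$ vanishes on $H$. Then $H$ misses $\{p^2>0\}$, which has measure $1$. The next inequality holds because every monomial of degree at most $d$ is a product of three of degree at most $\lfloor d/2\rfloor$.

The first coordinates of the points of $H$ leave an open interval of Gaussian measure at least $1/(|H|+1)$. The slab over this interval has the form $\{p>0\}$ with $p$ of degree at most $2$, and it misses $H$. This gives the last inequality. The support of a generator with error $\epsilon$ is an $\epsilon$-hitting set.
\end{proof}

\section{The PRG}\label{PRGSec}

A generator cannot guess in which small cube its test is concentrated. We instead make $M$ large enough that the bad cubes are negligible for every test.

\begin{prop}\label{cubePRGProp}
For $n,d\geq 1$ there is an explicit random variable $Y\in[0,1)^n$ with seed length
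$$
O\left(n\log(2nd)+\log(2n)\log(1/\epsilon)\right)
$$
such that $\left|\E[f(Y)]-\int_{Q^n}f\right|\leq\epsilon$ for every degree-$d$ test $f$.
\end{prop}
\begin{proof}
Let $m_1=n$. As long as $m_i\geq 15$, let $m_{i+1}=\lceil 3m_i/4\rceil$, which is at most $4m_i/5$. Let $m_s$ be the last term. Then $\sum_im_i\leq 5n$, $s\leq n$ and $s=O(\log(2n))$. Put
$$
D=d+10n,\qquad d_i=d+2(m_1+\cdots+m_{i-1})\leq D,\qquad \eta=2^{-7n-1}\epsilon.
$$
We construct random variables $Y_i\in[0,1)^{m_i}$, starting from $i=s$. Let $\epsilon_i$ be the supremum of $|\E[f(Y_i)]-\int f|$ over $f\in\F(m_i,d_i)$.

Let the coordinates of $Y_s$ be independent and uniform among the midpoints of $2^j$ equal subintervals of $(0,1)$. On any line parallel to an axis, a function in $\F(m_s,D)$ is either zero or piecewise constant with at most $D$ breakpoints inside the cube. Replacing one coordinate at a time gives $\epsilon_s=O(D2^{-j})$. So $O(\log(D/\eta))$ bits suffice to make $\epsilon_s\leq\eta$.

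For $i<s$, write $m=m_i$ and $m'=m_{i+1}$. Use the construction of Section \ref{RestrictSec} with $\ell=1$ and $g=\lceil m/2\rceil$, so that $z$ is uniform in $Q^{m'}$ and $m'-g\geq m/5$. Let $M$ be the least power of $4$ above
$$
\max\left((2mD)^{C_3},(3/\eta)^{6/m}\right),
$$
where $C_3$ is a large absolute constant. Then Proposition \ref{restrictProp} gives $M^{-m}\Gamma\leq M^{-m/6}$. By Corollary \ref{restrictCor}(a), every $f\in\F(m,D)$ satisfies
$$
\left|\E[f(Z)]-\int f\right|\leq 3M^{-m/6}\leq\eta.
$$
With $A$ and $w$ independent of $Y_{i+1}$, define
$$
Y_i=\{w+AY_{i+1}/m\}.
$$

Fix $A$ and $w$, and let $f\in\F(m,d_i)$. By (\ref{wrapEqn}) and Lemma \ref{closureLem}, the function $z\mapsto f(\{w+Az/m\})$ agrees on $Q^{m'}$ with a sum of $2^m$ members of $\F(m',d_{i+1})$. The function $\one_{Q^{m'}}$ also belongs to this class, so $Y_{i+1}$ lies outside $Q^{m'}$ with probability at most $\epsilon_{i+1}$. Therefore
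$$
\epsilon_i\leq\eta+2^{m_i+1}\epsilon_{i+1}.
$$
It follows that $\epsilon_1\leq s2^{6n}\eta\leq\epsilon/2$.

Let $Y=Y_1$, and let $f$ be a degree-$d$ test with polynomial $P$. Put $f_0=\one_{Q^n\cap\{P\neq 0\}}$. Both $f_0$ and $ff_0$ lie in $\F(n,d)$. Moreover $\int f_0=1$ and $|f-ff_0|\leq 1-f_0$. So the error of $Y$ on $f$ is at most $2\epsilon_1\leq\epsilon$.

Stage $i$ uses $O(m_i\log(2nD)+\log(1/\eta))$ random bits. Summing over the $O(\log(2n))$ stages gives the stated seed length.
\end{proof}

It remains to write a Gaussian as a piecewise polynomial function of uniform variables.

\begin{thm}\label{prgThm}
For $n,d\geq 1$ there is an explicit pseudorandom generator $Y$ with seed length
$$
O\left(n\log(2nd)+\log(2n)\log(1/\epsilon)\right)
$$
such that, for every degree-$d$ test $f$ on $\R^n$, and in particular for every degree-$d$ polynomial threshold function,
$$
\left|\E[f(Y)]-\E[f(X)]\right|\leq\epsilon.
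$$
\end{thm}
\begin{proof}
It is enough to obtain error $O(\epsilon)$. By the Box--Muller formula we may write
$$
X_i=\sqrt{-2\ln U_i}\,\cos(2\pi V_i),
$$
with all $U_i$ and $V_i$ independent and uniform in $(0,1)$. Let $j_i\geq 1$ be the length of the initial run of equal digits in the binary expansion of $U_i$. The first $j_i+1$ digits determine an interval $I_i$, which is either $[2^{-j_i-1},2^{-j_i}]$ or its reflection about $1/2$. Given $I_i$, the variable $U_i$ is an affine function of a uniform $S_i\in(0,1)$.

Consider the complex disc centered at the midpoint of $I_i$ with radius $|I_i|$. It avoids $0$ and $1$, and on it $\sqrt{-2\ln U}$ is holomorphic and bounded by $O(\sqrt{j_i})$. So the Taylor polynomial of degree $k$ has error $O(\sqrt{j_i}\,2^{-k})$ on $I_i$. The cosine is handled in the same way. Rounding coefficients, we obtain for each possible $I_i$ an explicit nonconstant polynomial $\tilde X_i$ in $(S_i,V_i)$. It has rational coefficients and degree $O(\log(j_ind/\epsilon))$, and it satisfies
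$$
|\tilde X_i-X_i|\leq\epsilon/(nd).
$$

Let $P$ be the polynomial of $f$, and replace the $X_i$ by the $\tilde X_i$ one at a time. None of these variables has an atom. So for almost all values of the other coordinates, $P$ is a nonzero polynomial in the $i$th coordinate and has at most $d$ roots. The value of $f$ can change only if $X_i$ is within $\epsilon/(nd)$ of one of these roots. Hence
$$
\left|\E[f(\tilde X)]-\E[f(X)]\right|=O(\epsilon).
$$

Since $\pr(j_i=j)=2^{-j}$, we have $\E[2^{j_i/2}]\leq 4$. So except with probability $\epsilon$,
$$
\sum_ij_i\leq t:=\lceil 4n+2\log(1/\epsilon)\rceil.
$$
The generator samples the intervals $I_i$ using $t+n$ truly random bits, and outputs $0$ if these run out. Otherwise, given the intervals, $f(\tilde X)$ is a test of degree $O(d\log(nd/\epsilon))$ in the $2n$ variables $(S_i,V_i)$. Its polynomial is $P(\tilde X)$, which is nonzero because the $\tilde X_i$ are independent and have no atoms. The generator draws these $2n$ variables from Proposition \ref{cubePRGProp} and outputs $\tilde X$.

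The total error is $O(\epsilon)$, and the seed length is
$$
O\left(n\log(2nd)+n\log\log(2/\epsilon)+\log(2n)\log(1/\epsilon)\right).
$$
By (\ref{logEqn}), the middle term is $O(n\log(2n)+\log(1/\epsilon))$, and so is absorbed by the other two.
\end{proof}

\end{document}
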